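\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp uniqueness criterion for M-estimators of location, scatter and principal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust principal components are classically computed from a solution of Maronna's simultaneous M-estimating equations for location and scatter. Whether this solution is unique in the absence of symmetry is a long-standing question. We show that, in every dimension $p \geq 2$, uniqueness fails for every estimator with bounded monotone scores. On a weakly open set of distributions the equations have arbitrarily many solutions, two of which have almost orthogonal leading principal components. We also find the exact boundary: a regular location score $\psi$ can be paired with a bounded scatter score so that the solution is unique at every absolutely continuous distribution if and only if $\int_0^\infty \psi(r)^2 r^{-1} dr < \infty$. The resulting estimators are asymptotically normal without moment or symmetry conditions. Finally, we show that the Hettmansperger--Randles estimator can have arbitrarily many values and that neither of its two standard algorithms need converge.
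\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $X \sim P$ be a random vector in $\R^p$, $p \geq 2$, with an unknown center. We study the solutions $(\mu, V)$, with $\mu \in \R^p$ and $V$ positive definite, of the equations
\begin{align}\label{eq:main}
    \E \{ w_1(r) (X - \mu) \} = 0, \qquad \E \{ w_2(r) (X - \mu)(X - \mu)' \} = V,
\end{align}
where $r = \| V^{-1/2} (X - \mu) \|$ and $w_1, w_2$ are weight functions. These are the M-estimators of \cite{maronna1976}, and the eigenvectors of $V$ are among the oldest robust estimators of principal components \citep{campbell1980, devlin1981}. The functions $\psi_1(r) := r w_1(r)$ and $\psi_2(r) := r^2 w_2(r)$ are called the location and scatter scores. Robustness requires them to be bounded, and the estimator is called \textit{monotone} if both are non-decreasing. The main example is the multivariate form of Huber's Proposal 2, where $w_1(r) = \min(1, c/r)$ and $w_2$ is a multiple of $w_1^2$. The limiting choice $w_1(r) = 1/r$, $w_2(r) = p/r^2$ couples the spatial median with the shape matrix of \cite{tyler1987} and is known as the HR estimator \citep{hettmansperger2002}.

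Our starting point is the work of \cite{virta2025}, who proposed a new M-estimator of the leading principal component and studied its uniqueness, its limiting distribution and its computation by a Weiszfeld-type iteration. Their estimator needs a known center and a sufficiently strong first component, and they establish uniqueness only within an elliptical family. The estimators \eqref{eq:main} are free of the first two restrictions, but they have shared the third difficulty since their introduction. \cite{maronna1976} and \citet[Chapter 8]{huber1981} proved the uniqueness of $V$ when $\mu$ is known, whereas their uniqueness results for the simultaneous equations assume that $P$ is symmetric; see also \cite{tyler1988}. This assumption excludes practically every sample. For $p = 1$, Proposal 2 minimizes a convex function and is unique outside degenerate cases, so it is natural to expect the same for $p \geq 2$.

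We show that the expectation is false for \textit{every} bounded monotone estimator, whatever its tuning. Uniqueness is governed instead by the integral
\begin{align}\label{eq:J}
    J(w_1) := \int_0^\infty \frac{\psi_1(r)^2}{r} \, dr,
\end{align}
which is infinite for all monotone scores. If $J(w_1) = \infty$, then no bounded scatter score prevents multiple solutions. If $J(w_1) < \infty$, then, under a mild regularity condition, an explicit scatter score makes the solution unique for all distributions that are not too concentrated on a hyperplane. Thus uniqueness forces the location score to redescend, although a logarithmic rate of decay is enough.

The phenomenon can be checked by hand for the HR estimator. Take $n = 13$ points in the plane: two copies each of $(0, \pm 1)$ and $(1, \pm 8)$, four copies of $(-2, 0)$ and one of $(2, 0)$. For $\mu = (m, 0)$, $|m| < 2$, and $V = \diag(t^{-2}, 1)$, $t > 0$, let
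\begin{align*}
    c_1 = \frac{-tm}{(t^2 m^2 + 1)^{1/2}}, \qquad c_2 = \frac{t(1 - m)}{\{ t^2 (1 - m)^2 + 64 \}^{1/2}}.
\end{align*}
The equations \eqref{eq:main} reduce to $c_1 + c_2 = 3/4$ and $c_1^2 + c_2^2 = 3/8$, so $c_1$ and $c_2$ are the numbers $(3 \pm \sqrt{3})/8$ in either order. Both orders are attained, at $(m, t^{-2}) \approx (-0.028, 0.031)$ and $(m, t^{-2}) \approx (-1.332, 3.299)$. The leading principal component is vertical for the first solution and horizontal for the second.

The closest earlier result is that of \cite{kent1991}, who proved uniqueness for the weights of the multivariate $t_\nu$-distributions, $\nu \geq 1$, by passing to a scatter-only problem in dimension $p + 1$. The corresponding theory for general $P$ is given by \cite{dumbgen2005}, \cite{dudley2009} and \cite{dumbgen2015}. This reduction works for no other weights \citep{kent1994}, and \cite{dudley2009} remark that no other redescending M-functionals are known to be unique on a large domain. Uniqueness under symmetry for several related classes of estimators is treated by \cite{tatsuoka2000}. For the HR estimator, reviewed by \cite{taskinen2023}, the lack of a uniqueness theorem is noted by \cite{oja2010}, and the convergence of its iteration is stated as an open problem by \cite{fortunati2021}.

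Section \ref{sec:population} contains the criterion and its two halves. Section \ref{sec:sample} gives their consequences for random samples, and Section \ref{sec:algorithm} treats the HR estimator and its algorithms. The proofs are in Appendices \ref{sec:proofs} and \ref{sec:expansion}.

\section{Population-level behavior}\label{sec:population}

We write $e_1, \ldots, e_p$ for the standard basis and $\| \cdot \|$ for the Euclidean and Frobenius norms. Sets of distributions carry the weak topology, and $p \geq 2$ throughout. A bounded continuous function from $[0, \infty)$ to $[0, \infty)$ is called
\begin{enumerate}
    \item a \textit{location weight} $w_1$ if $\psi_1^2$ is not identically zero and has finite total variation on $[0, \infty)$,
    \item a \textit{scatter weight} $w_2$ if $\psi_2$ is non-decreasing and has a finite limit $K > p$.
\end{enumerate}
The variation condition holds for all bounded scores that are monotone or unimodal. The requirement $K > p$ is the usual one, arising from the identity $\E \psi_2(r) = p$ that every solution satisfies. A location weight is \textit{regular} if it is positive, non-increasing and continuously differentiable, and $r w_1'(r)/w_1(r)$ is bounded. Our main result is the following.

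\begin{theorem}\label{theo:criterion}
    For a regular location weight $w_1$, the following are equivalent.
    \begin{itemize}
        \item[(i)] For some scatter weight $w_2$, the equations \eqref{eq:main} have exactly one solution for every absolutely continuous $P$.
        \item[(ii)] For some scatter weight $w_2$, they have at most one solution for a dense set of distributions $P$.
        \item[(iii)] $J(w_1) < \infty$.
    \end{itemize}
\end{theorem}

Clearly (i) implies (ii). Theorem \ref{theo:many} below shows that (ii) implies (iii), and Theorem \ref{theo:one} shows that (iii) implies (i).

\subsection{Results under a divergent integral}

For $N \geq 2$ and $\delta > 0$, we call $P$ \textit{$(N, \delta)$-ambiguous} if \eqref{eq:main} has $N$ solutions with pairwise non-proportional matrices $V_1, \ldots, V_N$ such that
\begin{align*}
    \left\| \frac{V_1}{\tr(V_1)} - e_1 e_1' \right\| < \delta \qquad \mbox{and} \qquad \left\| \frac{V_2}{\tr(V_2)} - e_2 e_2' \right\| < \delta.
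\end{align*}
For small $\delta$, one solution then assigns nearly all variation to the first coordinate axis and another assigns nearly all of it to the second. The next result does not need regularity.

\begin{theorem}\label{theo:many}
    Let $w_1$ be a location weight with $J(w_1) = \infty$ and let $w_2$ be any scatter weight. For all $N \geq 2$ and $\delta > 0$, there is a non-empty open set of $(N, \delta)$-ambiguous distributions.
\end{theorem}

A non-zero monotone score is eventually bounded away from zero, which gives the following.

\begin{corollary}\label{cor:monotone}
    The conclusion of Theorem \ref{theo:many} holds for every pair of location and scatter weights with $\psi_1$ non-decreasing. In particular, it holds for the multivariate Proposal 2 with any cut-off $c > 0$ and any $K > p$.
\end{corollary}

Because the set in Theorem \ref{theo:many} is open, the multiplicity cannot be removed by assuming a smooth density or data in general position.

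The idea of the proof is as follows. We place a mass of about $1/K$ at two distant points $\pm R e_1$, slightly unevenly, and the remaining bulk close to the hyperplane $e_1^\perp$. Let $t$ be the reciprocal of the estimated scale along $e_1$. The distant points pull on the location with a force that hardly depends on $t$. To balance it, the standardized first coordinate of the bulk must be of the form $\eps (1 + t g)$, where $\E(w_1 g) = 0$. The scatter equation then involves $\eps^2 \E \{ w_2 (1 + t g)^2 \}$. If the bulk is skewed so that $\E(w_2 g) < 0$, this quantity initially \textit{decreases} in $t$, contrary to what happens when the center is known. The effect can be nearly as large as $\psi_1(R)^2$, and it is opposed by the growth $R \psi_2'(R)$ of the scatter score. A bounded $\psi_2$ can offset it at every distance $R$ only if $J(w_1) < \infty$.

\subsection{Results under a convergent integral}

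The previous discussion suggests choosing $r \psi_2'(r)$ proportional to $\psi_1(r)^2$. When $J(w_1) < \infty$, this leads to the bounded score
\begin{align}\label{eq:companion}
    \psi_2(r) := \frac{K}{J(w_1)} \int_0^r \frac{\psi_1(s)^2}{s} \, ds.
\end{align}
Let $\mathcal{P}_K$ be the set of distributions with $P(H) < 1 - p/K$ for every affine hyperplane $H$. This is essentially the condition under which \cite{maronna1976} proved existence. It holds for all absolutely continuous distributions and for all samples in general position of size $n > pK/(K - p)$.

\begin{theorem}\label{theo:one}
    Let $w_1$ be a regular location weight with $J(w_1) < \infty$. There is a constant $C > 1$, depending on $w_1$ but not on $p$, such that the following holds for all $K \geq C p$. Formula \eqref{eq:companion} defines a scatter weight, and \eqref{eq:main} has exactly one solution for every $P \in \mathcal{P}_K$. Moreover, every $P \in \mathcal{P}_K$ has a neighborhood on which the solution is unique and depends continuously on the distribution.
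\end{theorem}

The proof does not use an objective function. We show that the Jacobian of the equations is invertible at every solution and that solutions cannot escape to the boundary of the parameter space. Their number is then constant on $\mathcal{P}_K$, and we count them at a normal distribution.

As an example, let $w_1(r) = (1 + r^2)^{-\gamma}$. The monotone case $\gamma = 1/2$ falls under Theorem \ref{theo:many}. Every $\gamma > 1/2$ falls under Theorem \ref{theo:one}, with
\begin{align*}
    \psi_2(r) = K \{ 1 - (1 + r^2)^{1 - 2\gamma} \}.
\end{align*}
For $\gamma = 1$ this is, up to the scaling of $V$, the $t$-estimator with $K - p$ degrees of freedom. A finer example is $w_1(r) = (1 + r^2)^{-1/2} \{ \log(3 + r^2) \}^{-\gamma}$, $\gamma \geq 0$, for which uniqueness is attainable exactly when $\gamma > 1/2$. We do not determine the smallest admissible $K$ in Theorem \ref{theo:one}.

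\section{Large-sample behavior}\label{sec:sample}

Let $P_n$ be the empirical distribution of an i.i.d.\ sample of size $n$ from $P$. The ambiguity in Theorem \ref{theo:many} does not disappear as $n$ grows.

\begin{theorem}\label{theo:sample_many}
    Let $w_1, w_2, N, \delta$ be as in Theorem \ref{theo:many}.
    \begin{enumerate}
        \item[(1)] There is a finite mixture $P$ of non-singular normal distributions such that, almost surely, $P_n$ is $(N, \delta)$-ambiguous for all large $n$.
        \item[(2)] There is $n_0$ such that, for every $n \geq n_0$ and every $P$ with a positive density, $P_n$ is $(N, \delta)$-ambiguous with positive probability.
    \end{enumerate}
\end{theorem}

In contrast, the estimators of Theorem \ref{theo:one} have a standard asymptotic theory that requires no moments, no symmetry and no selection of a root.

\begin{theorem}\label{theo:sample_one}
    Let $w_1, w_2, K$ be as in Theorem \ref{theo:one} and let $(\mu, V)$ be the solution at $P \in \mathcal{P}_K$. Almost surely, the solution $(\mu_n, V_n)$ at $P_n$ exists and is unique for all large $n$ and converges to $(\mu, V)$. Furthermore, $\sqrt{n} (\mu_n - \mu, V_n - V)$ has a centered normal limit. If the largest eigenvalue of $V$ is simple, with unit eigenvector $o_1$, then so does $\sqrt{n} (u_n - o_1)$, where $u_n$ is the leading unit eigenvector of $V_n$ with $u_n' o_1 \geq 0$.
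\end{theorem}

\section{Computation}\label{sec:algorithm}

We now turn to the HR estimator, $w_1(r) = 1/r$, $w_2(r) = p/r^2$. Its weights are unbounded, so Section \ref{sec:population} does not cover it. Here $V$ is determined only up to a positive factor, and we identify proportional matrices.

Two algorithms are in common use. The \textit{alternating algorithm} solves the second equation in \eqref{eq:main} for $V$ with $\mu$ fixed, then solves the first for $\mu$ with $V$ fixed, and repeats; it goes back to \cite{hettmansperger2002}. The \textit{simultaneous iteration} \citep{oja2010, yan2025} takes one Weiszfeld step and one Tyler step at a time. It iterates the map $T_P(\mu, V) = (\mu^+, V^+)$, where
\begin{align}\label{eq:iteration}
    \mu^+ = \mu + \frac{\E \{ (X - \mu)/r \}}{\E (1/r)}, \qquad V^+ = p \, \E \left\{ \frac{(X - \mu)(X - \mu)'}{r^2} \right\}.
\end{align}
Since $\tr(V^{-1} V^+) = p$, the fixed points of $T_P$ are the solutions of \eqref{eq:main}, also after proportional matrices are identified.

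\begin{theorem}\label{theo:hr}
    For each of the following statements about the HR estimator, there is a distribution $P$ with a smooth and compactly supported density such that the statement holds for $P$ and, almost surely, for $P_n$ with all large $n$.
    \begin{enumerate}
        \item[(1)] The distribution is $(N, \delta)$-ambiguous, where $p \geq 2$, $N \geq 2$ and $\delta > 0$ are given.
        \item[(2)] For $p \geq 2$, the alternating algorithm, started from the mean or any nearby point, produces locations that alternate forever between two disjoint compact sets.
        \item[(3)] For $p \geq 3$, the simultaneous iteration, started from the mean and the covariance matrix or any nearby point, remains in a compact set that contains no solution, and does not converge.
    \end{enumerate}
\end{theorem}

In these examples the location iterates stay away from the observations. The failure is therefore unrelated to the singularity of the Weiszfeld step at the sample points, for which \cite{virta2025} introduce a special update. The convergence proof in their setting rests on the descent of an objective function. Parts (2) and (3) show that no continuous function can decrease strictly along every non-stationary step of the HR algorithms, since it would attain a minimum on the compact invariant set. We do not know whether part (3) extends to $p = 2$.

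\appendix

\section{Proofs of technical results}\label{sec:proofs}

\subsection{Proofs related to Section \ref{sec:population}}

Define the bounded continuous function
\begin{align*}
    \Psi(z) := \left( w_1(\| z \|) z, \; w_2(\| z \|) z z' - I_p \right).
\end{align*}
The pair $(\mu, V)$ solves \eqref{eq:main} if and only if $\E \Psi \{ A (X - \mu) \} = 0$ for one, and then every, matrix $A$ with $A'A = V^{-1}$. In particular, the set of solutions is affine equivariant.

If $f(x, \theta)$ is bounded and continuous, then $(Q, \theta) \mapsto \E_Q f(X, \theta)$ is continuous, by the Skorokhod representation and dominated convergence. Hence strict inequalities for such expectations that hold at one distribution, for all $\theta$ in a compact set, also hold at all nearby distributions. We combine this with the following version of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{lem:miranda}
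    Let $B_i \subset \R^{d_i}$ be closed balls with centers $c_i$, and let $G = (G_1, \ldots, G_k)$ be continuous on $B_1 \times \cdots \times B_k$, with $G_i$ taking values in $\R^{d_i}$. If $\langle x_i - c_i, G_i(x) \rangle > 0$ whenever $x_i \in \partial B_i$, then $G$ has a zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:miranda}]
    Compose $x \mapsto x - G(x)$ with the metric projection onto the product, and let $x$ be a fixed point given by Brouwer's theorem. If $G_i(x) \neq 0$, then $x_i \in \partial B_i$ and $-G_i(x)$ is a positive multiple of $x_i - c_i$, which contradicts the assumption.
\end{proof}

The next lemma produces many solutions from a single linear term with a negative coefficient. For $\rho \in (0, 1)$ and $j = 1, \ldots, N$, let $\tau_j := \rho^{2(N + 1 - j)}$.

\begin{lemma}\label{lem:oscillation}
    Let $N \geq 2$, $\delta > 0$ and $b \geq 0$, and let the function $\beta$ satisfy $\beta(1) = 2$ and $0 \leq \beta(s) \leq C \min(1, s^2)$ for some $C$. The following hold for all small enough $\rho$.
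    \begin{itemize}
        \item[(a)] The function $S(t) := b t^2 - t + \sum_{i = 1}^N \tau_i \beta(t/\tau_i)$ satisfies $S(\rho \tau_j) < 0 < S(\tau_j)$ for every $j$.
        \item[(b)] There is an invertible matrix $L$ with the following property. Suppose that, for every $j$, the law of $X$ has a solution with $V_j = D_j^{-1} \Sigma_j D_j^{-1}$, where $D_j = \diag(t_j, 1, \ldots, 1)$, $t_j \in [\rho \tau_j, \tau_j]$ and the eigenvalues of $\Sigma_j$ lie in $[1/2, 2]$. Then the law of $LX$ is $(N, \delta)$-ambiguous.
    \end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:oscillation}]
    We have $S(t)/t = bt - 1 + \sum_i \beta(t/\tau_i)/(t/\tau_i)$. At $t = \tau_j$ this is at least $1$. At $t = \rho \tau_j$ every ratio $t/\tau_i$ is an odd power of $\rho$. As $\beta(s)/s \leq C \min(s, 1/s)$, we then have $S(t)/t \leq b \rho - 1 + N C \rho$, proving (a).

    For (b), note that $t_{j + 1}/t_j \geq 1/\rho$ and that $(V_j)_{11}/(V_j)_{22}$ is within a factor $4$ of $t_j^{-2}$. The matrices are thus pairwise non-proportional when $\rho < 1/4$. Take $L = \diag(\tau_1 \rho^{-1/2}, 1, \rho^{1/2}, \ldots, \rho^{1/2})$. The first diagonal element of $L V_1 L$ is at least $1/(2\rho)$ and the others are at most $2$. The second diagonal element of $L V_2 L$ is at least $1/2$ and the others are at most $2 \rho$. By positive definiteness, these matrices, divided by their traces, are within $O(\rho^{1/2})$ of $e_1 e_1'$ and $e_2 e_2'$, respectively.
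\end{proof}

The divergence of \eqref{eq:J} allows us to choose the position of the distant points.

\begin{lemma}\label{lem:window}
    Under the assumptions of Theorem \ref{theo:many}, fix $M > 1$. There are sequences $R \to \infty$ and $\eps \to 0$ of positive numbers such that $a := \psi_1(R) > 0$, $\eps/a \to 0$, $1/R = o(\eps^2)$ and, uniformly in $r \in [R/M, MR]$,
    \begin{align*}
        \psi_1(r) = a + o(\eps), \qquad \psi_2(r) = \psi_2(R) + o(\eps^2).
    \end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:window}]
    Let $a_n := \psi_1(M^n)$, and let $v_n$ be the sum of $M^{-n}$ and the total variations of $\psi_1^2$ and $\psi_2$ on $[M^{n - 1}, M^{n + 1}]$. Then $\sum_{n \geq 1} v_n < \infty$. The integral of $\psi_1(r)^2/r$ over $[M^n, M^{n + 1}]$ is at most $(a_n^2 + v_n) \log M$, and its integral over $[0, M]$ is finite. Hence $\sum_{n \geq 1} a_n^2 = \infty$, so that $a_n > 0$ and $v_n/a_n^2 \to 0$ along a subsequence.

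    On this subsequence, let $R = M^n$ and $\eps = (v_n a_n^2)^{1/4}$. Then $\eps/a_n \to 0$ and $v_n/\eps^2 \to 0$, and $\eps \to 0$ because $\psi_1$ is bounded. The claims follow, since $| \psi_1(r) - a_n | \leq | \psi_1(r)^2 - a_n^2 |/a_n \leq v_n/a_n = o(\eps)$.
\end{proof}

We next describe the bulk. Let $q := p - 1$ and $\alpha := 1 - 1/K$. Since $\alpha K > q$, we can choose $\sigma > 0$ such that $Y \sim \mathcal{N}_q(0, \sigma^2 I_q)$ satisfies $\alpha \E \psi_2(\| Y \|) = q$. Writing $W_i := w_i(\| Y \|)$, we then have $\alpha \E (W_2 Y Y') = I_q$. For $\xi = (m, B)$, where $m \in \R^q$ and $B$ is a symmetric $q \times q$ matrix, let $Y_\xi := m + (I_q + B) Y$ and
\begin{align*}
    \Phi(\xi) := \left( \alpha \E \{ w_1(\| Y_\xi \|) Y_\xi \}, \; \alpha \E \{ w_2(\| Y_\xi \|) Y_\xi Y_\xi' \} - I_q \right).
\end{align*}

\begin{lemma}\label{lem:bulk}
    We have $\langle \xi, \Phi(\xi) \rangle > 0$ for all small enough $\xi \neq 0$.
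\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
    Clearly $\Phi(0) = 0$. The integrands are bounded, so we may differentiate $\Phi$ by differentiating the normal density of $Y_\xi$. Its logarithmic derivative at $\xi = 0$ in the direction $(m, B)$ is $(m'y + y'By)/\sigma^2 - \tr(B)$. The odd terms integrate to zero, giving
    \begin{align*}
        \langle \xi, D\Phi(0) \xi \rangle = \alpha \sigma^{-2} \left[ \E \{ W_1 (m'Y)^2 \} + \mathrm{Cov}(W_2 Y'BY, Y'BY) \right].
    \end{align*}
    The first term is positive if $m \neq 0$. Since $U := Y/\| Y \|$ is independent of $\| Y \|$ and $\{ \E (U'BU) \}^2 \leq \E \{ (U'BU)^2 \}$, the second term is at least
    \begin{align*}
        \mathrm{Cov} \{ \psi_2(\| Y \|), \| Y \|^2 \} \, \E \{ (U'BU)^2 \}.
    \end{align*}
    This is positive if $B \neq 0$, because $\psi_2$ is non-decreasing and not constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:many}]
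    \textit{The distribution.} The variables $W_1$ and $W_2$ are linearly independent. Otherwise $w_1$ would be a multiple of $w_2$, giving $\psi_1(r) = O(1/r)$ and $J(w_1) < \infty$. Hence some linear combination $g$ of $W_1$ and $W_2$ satisfies
    \begin{align*}
        \E (W_1 g) = 0, \qquad 2 \alpha \E (W_2 g) = -1.
    \end{align*}
    Note that $g$ is a bounded even function of $Y$. Choose $r_0$ with $\psi_2(r_0) = 2$, which is possible as $K > 2$. Apply Lemma \ref{lem:oscillation} with $b = \alpha \E (W_2 g^2)$ and $\beta(s) = \psi_2(r_0 s)$, and fix $\rho$. Then apply Lemma \ref{lem:window} with $M$ so large that $[\rho \tau_1, \tau_N] \subset [2/M, M/2]$. Let $P_\eps$ consist of
    \begin{itemize}
        \item[(a)] masses $\gamma_\pm$ at $\pm R e_1$, where
        \begin{align*}
            \gamma_+ + \gamma_- = \frac{1 - \eps^2 \alpha \E W_2}{\psi_2(R)}, \qquad \gamma_+ - \gamma_- = - \frac{\eps \alpha \E W_1}{a};
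        \end{align*}
        \item[(b)] masses $\eps^2 \tau_j$ at $(r_0/\tau_j) e_1$, $j = 1, \ldots, N$;
        \item[(c)] the remaining mass, distributed as $(\eps g, Y)$.
    \end{itemize}
    We have $\gamma_\pm \to 1/(2K)$, and the mass in (c) tends to $\alpha$. Thus $P_\eps$ is eventually a probability distribution.

    \textit{The limiting equations.} Write $X = (X_1, \tilde{X}) \in \R \times \R^q$. For $t \in [\rho \tau_1, \tau_N]$, and for $\zeta = (\zeta_0, c) \in \R \times \R^q$ and $\xi = (m, B)$ of norm at most $1/10$, define $Z = (Z_1, \tilde{Z})$ by
    \begin{align}\label{eq:chart}
        Z_1 = t X_1 + \eps (1 + \zeta_0 + c' \tilde{X}), \qquad \tilde{Z} = m + (I_q + B) \tilde{X}.
    \end{align}
    This is an invertible affine transformation of $X$. With the weights evaluated at $\| Z \|$, the equation $\E \Psi(Z) = 0$ says that the following three quantities vanish:
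    \begin{align*}
        G_1 &:= \eps^{-2} \{ \E (w_2 Z_1^2) - 1 \}, \\
        G_2 &:= \eps^{-1} \left( \E (w_1 Z_1), \; \E (w_2 Z_1 \tilde{Z}) \right), \\
        G_3 &:= \left( \E (w_1 \tilde{Z}), \; \E (w_2 \tilde{Z} \tilde{Z}') - I_q \right).
    \end{align*}
    We compute their limits under $P_\eps$, uniformly in $(t, \zeta, \xi)$.

    At the points in (a), we have $\tilde{Z} = m$, $\| Z \| \in [R/M, MR]$ and $Z_1/\| Z \| = \pm 1 + O(R^{-2})$. By Lemma \ref{lem:window}, these points contribute $-\eps \alpha \E W_1 + o(\eps)$ to $\E (w_1 Z_1)$ and $1 - \eps^2 \alpha \E W_2 + o(\eps^2)$ to $\E (w_2 Z_1^2)$. Their contributions to the other three expectations are $O(1/R) = o(\eps^2)$. The points in (b) have mass $O(\eps^2)$, so they affect only the limit of $G_1$. In (c), we have $Z = (\eps H, Y_\xi)$, where $H := 1 + t g + \zeta_0 + c'Y$. Dominated convergence, applied along convergent sequences of parameters, now gives the continuous uniform limits
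    \begin{align*}
        \bar{G}_1 &= \alpha \E \{ w_2(\| Y_\xi \|) H^2 \} - \alpha \E W_2 + \sum_{j = 1}^N \tau_j \, w_2 \{ \| (r_0 t/\tau_j, m) \| \} (r_0 t/\tau_j)^2, \\
        \bar{G}_2 &= \left( \alpha \E \{ w_1(\| Y_\xi \|) H \} - \alpha \E W_1, \; \alpha \E \{ w_2(\| Y_\xi \|) H Y_\xi \} \right), \\
        \bar{G}_3 &= \Phi(\xi).
    \end{align*}
    By the choice of $g$ and the symmetry of $Y$,
    \begin{align*}
        \bar{G}_1(t, 0, 0) = S(t), \qquad \bar{G}_2(t, \zeta, 0) = (\alpha \E (W_1) \zeta_0, \; c),
    \end{align*}
    where $S$ is the function in Lemma \ref{lem:oscillation}.

    \textit{The solutions.} Choose $d_1 \in (0, 1/10]$ such that, for $\| \zeta \|, \| \xi \| \leq d_1$, the function $\bar{G}_1$ is negative at every $t = \rho \tau_j$ and positive at every $t = \tau_j$. Next, using continuity and Lemma \ref{lem:bulk}, choose $d_2 \in (0, d_1]$ such that, for all $t \in [\rho \tau_1, \tau_N]$,
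    \begin{align*}
        \langle \zeta, \bar{G}_2 \rangle > 0 \; \mbox{ if } \| \zeta \| = d_1, \; \| \xi \| \leq d_2, \qquad \langle \xi, \bar{G}_3 \rangle > 0 \; \mbox{ if } \| \xi \| = d_2.
    \end{align*}
    These are strict inequalities on compact sets, so they hold for $G_1, G_2, G_3$ once $\eps$ is small. Fix such an $\eps < 1$. The inequalities continue to hold when the expectations are taken under any $Q$ in some open neighborhood $\mathcal{U}$ of $P_\eps$.

    For each $Q \in \mathcal{U}$ and each $j$, Lemma \ref{lem:miranda} gives a zero of $(G_1, G_2, G_3)$ with $t \in [\rho \tau_j, \tau_j]$, $\| \zeta \| \leq d_1$ and $\| \xi \| \leq d_2$. The linear part of \eqref{eq:chart} is $A_0 \diag(t, 1, \ldots, 1)$ with $\| A_0 - I_p \| \leq 1/5$. The corresponding solution is therefore of the form required in Lemma \ref{lem:oscillation}(b), with $\Sigma_j = (A_0' A_0)^{-1}$. The image of $\mathcal{U}$ under $X \mapsto LX$ is the desired open set.
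\end{proof}

We turn to Theorem \ref{theo:one}. Write $w = w_1$ and assume, without loss of generality, that $w(0) = 1$. Let $\eta(r) := -r w'(r)/w(r)$, which is continuous, non-negative and bounded, with $\eta(0) = 0$. With $\Lambda := K/J(w)$, the definition \eqref{eq:companion} gives
\begin{align}\label{eq:w2}
    \psi_2'(r) = \Lambda r w(r)^2, \qquad w_2(r) = \Lambda \int_0^1 s \, w(rs)^2 ds \leq \frac{\Lambda}{2}.
\end{align}
Thus $w_2$ is a positive, non-increasing scatter weight and $\psi_2$ is strictly increasing. The function $\Psi = (\Psi_1, \Psi_2)$ is continuously differentiable. For $z = ru$, where $\| u \| = 1$, and $\Pi := I_p - uu'$, we have
\begin{align}\label{eq:derivative}
\begin{split}
    D\Psi_1(z) h &= w(r) \{ h - \eta(r) (u'h) u \}, \\
    D\Psi_2(z) h &= \psi_2'(r) (u'h) u u' + r w_2(r) (\Pi h u' + u h' \Pi).
\end{split}
\end{align}
At $z = 0$ these formulas hold with any $u$. Since $w$, $\eta$, $\psi_1$ and $\psi_2$ are bounded, so is $(1 + \| z \|) \| D\Psi(z) \|$.

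\begin{lemma}\label{lem:jacobian}
    There is $C > 1$, depending only on $w$, such that the following holds for $K \geq Cp$. If $Z$ is any random vector with $\E \Psi(Z) = 0$, then the linear map $(m, B) \mapsto \E \{ D\Psi(Z) (m + BZ) \}$ is invertible on the space of pairs of a $p$-vector and a symmetric $p \times p$ matrix.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:jacobian}]
    Let $(m, B)$ be in the kernel and write $Z = ru$. Taking the inner product of the second component with $B$ and using \eqref{eq:derivative}, we obtain
    \begin{align*}
        \Delta &:= \E \left\{ r \psi_2' (u'Bu)^2 + 2 r^2 w_2 \| \Pi B u \|^2 \right\} \\
        &\phantom{:}= - \E \left\{ \psi_2' (u'Bu)(u'm) + 2 r w_2 (\Pi B u)' \Pi m \right\}.
    \end{align*}
    By the Cauchy--Schwarz inequality and \eqref{eq:w2},
    \begin{align*}
        \Delta^2 \leq \Delta \, \E \left\{ \Lambda w^2 (u'm)^2 + 2 w_2 \| \Pi m \|^2 \right\} \leq \Delta \Lambda \| m \|^2.
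    \end{align*}
    Hence $\Delta \leq \Lambda \| m \|^2$ and, as $r \psi_2' = \Lambda \psi_1^2$,
    \begin{align}\label{eq:radial}
        \E \{ \psi_1^2 (u'Bu)^2 \} \leq \| m \|^2.
    \end{align}
    Next take the inner product of the first component with $m$. The term $m' B \, \E (w Z)$ vanishes because $\E \Psi_1(Z) = 0$, leaving
    \begin{align*}
        \E \left[ w \{ \| m \|^2 - \eta (u'm)^2 \} \right] = \E \left\{ \eta \psi_1 (u'm)(u'Bu) \right\}.
    \end{align*}
    By \eqref{eq:radial} and the Cauchy--Schwarz inequality, this implies
    \begin{align}\label{eq:key}
        \| m \|^2 \, \E \{ w (1 - \eta) \} \leq \| m \|^2 \{ \E (\eta^2) \}^{1/2}.
    \end{align}

    Choose $r_1 > 0$ such that $w (1 - \eta) \geq 3/4$ and $\eta \leq 1/4$ on $[0, r_1]$, and let $\bar{\eta} := \sup \eta$. Since $\E \psi_2(r) = p$, the probability $\pi$ of the event $r > r_1$ is at most $p/\psi_2(r_1)$. This equals $p/K$ times a constant depending only on $w$. Hence, if $C$ is large enough and $K \geq Cp$,
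    \begin{align*}
        \E \{ w (1 - \eta) \} \geq \frac{3}{4} (1 - \pi) - \bar{\eta} \pi > \frac{1}{2}, \qquad \E (\eta^2) \leq \frac{1}{16} + \bar{\eta}^2 \pi < \frac{1}{4}.
    \end{align*}
    Now \eqref{eq:key} forces $m = 0$. Consequently $\Delta = 0$, so that $BZ = 0$ almost surely and $B = B \, \E (w_2 Z Z') = 0$.
\end{proof}

\begin{lemma}\label{lem:proper}
    Let $Q_n \to P \in \mathcal{P}_K$ and let $(\mu_n, V_n)$ be a solution at $Q_n$. Then a subsequence converges to a solution at $P$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:proper}]
    Let $A_n = V_n^{-1/2}$, $b_n = -A_n \mu_n$, and take $X_n \sim Q_n$ converging almost surely to $X \sim P$. Suppose that the norm of $(A_n, b_n)$ diverges along a subsequence. Along a further subsequence, the normalized pairs converge to some $(A, b) \neq 0$. The set $\{ x \mid Ax + b = 0 \}$ is contained in a hyperplane $H$, and $\| A_n X_n + b_n \| \to \infty$ whenever $X \notin H$. Fatou's lemma and the identity $\E \psi_2(\| A_n X_n + b_n \|) = p$ give $p \geq K \{ 1 - P(H) \} > p$, a contradiction.

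    Hence a subsequence of $(A_n, b_n)$ has a limit $(A, b)$, and $Z := AX + b$ satisfies $\E \Psi(Z) = 0$. If $v'A = 0$ for a unit vector $v$, then $v'Z$ is constant. The constant is zero, because $\E (w Z) = 0$ and $w > 0$. This contradicts $\E \{ w_2 (v'Z)^2 \} = 1$. Thus $A$ is invertible, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:one}]
    Let $(\mu, V)$ be a solution at $P \in \mathcal{P}_K$ and put $Z = V^{-1/2} (X - \mu)$. The standardizations $m + (I_p + B) Z$, with $B$ symmetric and $(m, B)$ small, form a smooth chart of the parameter space around $(\mu, V)$. Let
    \begin{align}\label{eq:G}
        G(Q; m, B) := \E_Q \Psi \{ m + (I_p + B) Z \}.
    \end{align}
    By the bound following \eqref{eq:derivative}, both $G$ and its derivative in $(m, B)$ are jointly continuous in $(Q, m, B)$. By Lemma \ref{lem:jacobian} and the implicit function theorem, every $Q$ close to $P$ has exactly one solution in a fixed small neighborhood of $(\mu, V)$, and this solution is continuous in $Q$.

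    The solutions at $P$ are thus isolated and, by Lemma \ref{lem:proper}, finite in number. The same lemma shows that distributions close to $P$ have no solutions outside the neighborhoods just constructed. The number of solutions is therefore constant near $P$. Since $\mathcal{P}_K$ is convex, this number is the same for all $P \in \mathcal{P}_K$. It remains to show that it equals one for $P = \mathcal{N}_p(0, I_p)$.

    For this $P$, one solution is $(0, \sigma^2 I_p)$, where $\E \psi_2(\| X \|/\sigma) = p$. Let $(\mu, V)$ be any solution and let $\varphi$ be the density of $P$. Substituting $y = x - \mu$ in the first equation and symmetrizing gives
    \begin{align*}
        0 = \mu' \E \{ w(r) (X - \mu) \} = - e^{-\| \mu \|^2/2} \int w(\| V^{-1/2} y \|) (\mu'y) \sinh(\mu'y) \varphi(y) \, dy,
    \end{align*}
    so $\mu = 0$. We finish with the classical comparison argument for a known center \citep{maronna1976, kent1991}. Suppose that the largest eigenvalue of $V$ is $\lambda \sigma^2$ with $\lambda > 1$. As $w_2$ is non-increasing and $\psi_2$ is strictly increasing, every $x \neq 0$ satisfies
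    \begin{align*}
        w_2(\| V^{-1/2} x \|) \leq w_2(\lambda^{-1/2} \| x \|/\sigma) < \lambda w_2(\| x \|/\sigma).
    \end{align*}
    The second equation in \eqref{eq:main} then makes $\lambda \sigma^2 I_p - V$ positive definite, a contradiction. The reversed inequalities show that the smallest eigenvalue is at least $\sigma^2$. Hence $V = \sigma^2 I_p$.
\end{proof}

\subsection{Proofs related to Section \ref{sec:sample}}

Both proofs use the fact that, almost surely, $P_n \to P$ weakly.

\begin{proof}[Proof of Theorem \ref{theo:sample_many}]
    Finite normal mixtures are dense, so the open set in Theorem \ref{theo:many} contains one. Almost surely, it then contains the empirical distributions of this mixture for all large $n$, proving (1). In particular, for all large $n$, the samples whose empirical distribution lies in this set form a non-empty open subset of $(\R^p)^n$. This proves (2).
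\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sample_one}]
    Existence, uniqueness and consistency follow from the last statement of Theorem \ref{theo:one}. Let $\xi_n \to 0$ be the coordinates of $(\mu_n, V_n)$ in the chart used in \eqref{eq:G}. Then
    \begin{align*}
        0 = G(P_n; \xi_n) = G(P_n; 0) + \left\{ \int_0^1 DG(P_n; s \xi_n) \, ds \right\} \xi_n.
    \end{align*}
    By joint continuity, the integral converges almost surely to the invertible map $DG(P; 0)$. Moreover, $G(P_n; 0)$ is an average of bounded i.i.d.\ variables with mean zero. Thus $\sqrt{n} \xi_n$ has a centered normal limit, and the delta method gives the remaining claims.
\end{proof}

\subsection{Proofs related to Section \ref{sec:algorithm}}

We use one family of distributions for all three parts of Theorem \ref{theo:hr}. Let $k \in \{1, 2\}$ and now put $q := p - k \geq 1$. For $k = 2$ and $l \in \{1, 2\}$, write $\bar{l} := 3 - l$. For $k = 1$, all terms that involve $\bar{l}$ are to be omitted. Let $U$ be uniform on the unit sphere of $\mathrm{span}(e_{k + 1}, \ldots, e_p)$. Let $W$ be an independent positive two-point variable with mean $1$ and variance $v$, where any $v > 0$ is possible.

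Given $R > 0$, real numbers $\lambda, \kappa_l, \alpha_l$ and $\chi_l > 0$, put $\gamma_1 := 0$ if $k = 1$, and $\gamma_l := q \alpha_{\bar{l}} e_{\bar{l}} + (q \chi_l)^{1/2} U$ if $k = 2$. For small $\eps > 0$, we define a probability distribution $P_\eps$ by letting the measure $p P_\eps$ consist of
\begin{itemize}
    \item[(a)] for each $l \leq k$ and each sign, the mass $(1 \pm q \eps + q \kappa_l \eps^2)/2$, distributed as $R(\pm e_l + \eps \gamma_l)$;
    \item[(b)] the measure $q \eps^2 \nu$, where $\nu$ is a finite measure on a finite subset of $\R^p \setminus \{0\}$;
    \item[(c)] the remaining mass $q + O(\eps^2)$, distributed as $U/W + \eps \lambda (1 - 1/W) \sum_{l \leq k} e_l$.
\end{itemize}
Up to the scale of $V$, every parameter value can be written uniquely as
\begin{align*}
    \mu = \eps m, \qquad V = D^{-1} (I_p + \eps B) D^{-1}, \qquad D = \diag(t_1, \ldots, t_k, 1, \ldots, 1),
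\end{align*}
where $t_l = e^{s_l}$ and $B$ is symmetric, with $B_{11} = \cdots = B_{kk} = 0$ and $\tr(B) = 0$. We write $\tilde{m}$ for the last $q$ coordinates of $m$, and define $m^*(s) \in \R^p$ by
\begin{align*}
    m_l^*(s) := \frac{1/t_l + \alpha_l/t_{\bar{l}}}{1 + 1/(q R t_{\bar{l}})} \quad (l \leq k), \qquad \tilde{m}^*(s) := 0.
\end{align*}
Finally, let $h_l := D(\gamma_l - m/R)/t_l$ and $\Gamma := (q I_k + 1_k 1_k')/2$. The next lemma, proven in Appendix \ref{sec:expansion}, separates the iteration into a slow variable $s$ and fast variables $m$ and $B$.

\begin{lemma}\label{lem:expansion}
    Uniformly on compact sets of $(s, m, B)$, the map $T_{P_\eps}$ satisfies
    \begin{align*}
        s^+ &= s - \eps^2 \Gamma S(s, m, B) + O(\eps^3), \\
        m^+ &= m^*(s) + \Theta(s) \{ m - m^*(s) \} + O(\eps), \\
        B^+ &= \mathcal{L}(B) + O(\eps).
    \end{align*}
    Here $S$ and $\Theta$ are continuous, $\Theta(s)$ is diagonal with diagonal elements in $(0, 1)$, and $\mathcal{L}$ is linear with $\| \mathcal{L}(B) \| \leq 2 \| B \|/3$. Moreover,
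    \begin{align}\label{eq:S}
    \begin{split}
        S_l(s, m, 0) ={}& \kappa_l + t_l^2 \{ v (\lambda - m_l)^2 + m_l^2 \} + \int \frac{t_l^2 x_l^2}{\| Dx \|^2} \, \nu(dx) \\
        &+ \frac{1}{q} \E \left\{ (e_l' h_{\bar{l}})^2 - \| (I_p - e_l e_l') h_l \|^2 \right\}.
    \end{split}
    \end{align}
\end{lemma}

Let $S^*(s) := S(s, m^*(s), 0)$. As is usual for slow--fast systems, a trapping region for the slow vector field $-\Gamma S^*$ gives one for the full iteration.

\begin{lemma}\label{lem:trap}
    Let $\mathcal{A} = \{ s \in \R^k \mid \phi(s) \leq 0 \}$ be compact, where $\phi$ is smooth and $\nabla \phi' \Gamma S^* > 0$ on $\{ \phi = 0 \}$. Let
    \begin{align*}
        \mathcal{K} := \{ (s, m, B) \mid s \in \mathcal{A}, \; \| m - m^*(s) \| \leq d, \; \| B \| \leq d \}.
    \end{align*}
    If first $d > 0$ and then $\eps$ are chosen small enough, $T_{P_\eps}$ maps $\mathcal{K}$ into its interior. If $S^*$ has no zeros in $\mathcal{A}$, then in addition $T_{P_\eps}$ has no fixed points in $\mathcal{K}$.
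\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:trap}]
    By compactness, there is $c > 0$ such that, for small $d$, we have $\nabla \phi' \Gamma S \geq c$ at all points of $\mathcal{K}$ with $\phi \geq -c$. At these points, $\phi(s^+) \leq \phi(s) - c \eps^2 + O(\eps^3) < 0$. At the other points of $\mathcal{K}$, $\phi(s^+) \leq -c + O(\eps^2) < 0$. Furthermore, $\| m^+ - m^*(s^+) \|$ and $\| B^+ \|$ are at most $\vartheta d + O(\eps)$ for some $\vartheta < 1$, which proves the first claim. If $S^*$ has no zeros in $\mathcal{A}$, then for small $d$ the function $S$ is bounded away from zero on $\mathcal{K}$, and $s^+ \neq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hr}]
    \textit{Reduction to $P_\eps$.} There is a fixed open ball $\mathcal{B}$ around the origin that has a positive distance from the support of $P_\eps$ for all small $\eps$. Since $m$ will range over a compact set, the locations $\mu = \eps m$ lie in a compact subset of $\mathcal{B}$. The integrands in \eqref{eq:iteration} are bounded and continuous outside $\mathcal{B}$. Therefore $T_Q(\mu, V)$ is jointly continuous in the parameter and in $Q$, among distributions with $Q(\mathcal{B}) = 0$.

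    In each part below, we fix $\eps$ and deduce the claim from strict inequalities for $T_{P_\eps}$ on compact sets. These persist for all $Q$ close to $P_\eps$ with $Q(\mathcal{B}) = 0$. Such $Q$ include the convolution $P$ of $P_\eps$ with a narrow smooth bump function and, almost surely, its empirical distributions for all large $n$.

    In parts (2) and (3) we find a non-empty open set of bad starting values. To place the mean and covariance matrix in it, pick a point $(\mu_0, V_0)$ of this set, where $V_0$ is arbitrary in part (2). Replace $P$ by $(1 - \omega) P + \omega Q$, where $\omega > 0$ is so small that the inequalities persist for every $Q$ with $Q(\mathcal{B}) = 0$. Take $Q$ to be the law of $x_0 + M V_0^{1/2} \Xi$. Here $\Xi$ has a smooth spherical density supported in $\{ 1 \leq \| x \| \leq 2 \}$, and $x_0$ is chosen so that the mixture has mean $\mu_0$. For large $M$ we have $Q(\mathcal{B}) = 0$, and the covariance matrix of the mixture is, up to scale, arbitrarily close to $V_0$. The strong law of large numbers gives the same for the sample moments.

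    \textit{Part (1).} Let $k = 1$, $R = 1$, $v = 1$, $\lambda = 1/2$ and $\kappa_1 = -2$. Choose $\rho$ as in Lemma \ref{lem:oscillation}, with $b = 1/4$ and $\beta(x) = 4x^2/(1 + x^2)$, and let $\nu$ have the masses $4 \tau_j$ at the points $e_1/\tau_j + e_p$. Then $m^*(s) = e_1/t_1$, and \eqref{eq:S} gives
    \begin{align*}
        S^*(s) = \frac{t_1^2}{4} - t_1 + \sum_{j = 1}^N \tau_j \beta(t_1/\tau_j).
    \end{align*}
    By Lemma \ref{lem:oscillation}(a), Lemma \ref{lem:trap} applies to each interval $\mathcal{A} = [\log (\rho \tau_j), \log \tau_j]$. The corresponding set $\mathcal{K}$ is homeomorphic to a ball, so it contains a fixed point by Brouwer's theorem. For small $\eps$, these $N$ solutions have the form required in Lemma \ref{lem:oscillation}(b), whose proof uses only affine equivariance. Applying the matrix $L$ proves (1).

    \textit{Part (2).} Let $k = 1$, $R = 1$, $\nu = 0$, $v = 100/9$, $\lambda = 109/20$ and $\kappa_1 = -109/36$. For $\tilde{m} = 0$, formula \eqref{eq:S} becomes
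    \begin{align*}
        S(s, m, 0) = \frac{109}{36} \{ t_1^2 f(m_1)^2 - 1 \}, \qquad f(x) := \{ 4 (x - 5)^2 + 9 \}^{1/2}.
    \end{align*}
    The function $f$ maps $\mathcal{I}_1 := [4.8, 5.2]$ into $[3, 3.03]$ and $\mathcal{I}_2 := [2.95, 3.05]$ into $[4.9, 5.1]$. Let $\mathcal{M}_i := \{ m \mid m_1 \in \mathcal{I}_i, \; \| \tilde{m} \| \leq d \}$. Choose $d < 0.01$ so small that, for $m \in \mathcal{M}_1 \cup \mathcal{M}_2$ and $\| B \| \leq d$, the function $S$ is negative at $1/t_1 = f(m_1) + 0.01$ and positive at $1/t_1 = f(m_1) - 0.01$.

    Fix such an $m$. For small $\eps$, uniformly in $m$, Lemma \ref{lem:expansion} shows that Lemma \ref{lem:miranda} applies to $(s, B) \mapsto (s - s^+, B - B^+)$. Hence the scatter equation at $\mu = \eps m$ has a solution with $| 1/t_1 - f(m_1) | \leq 0.01$ and $\| B \| \leq d$. For any such $(s, B)$, Lemma \ref{lem:miranda} also applies to $m \mapsto m - m^+$ on the ball of radius $d$ around $e_1/t_1$. Thus the location equation has a solution in this ball. Together, the two steps lead from $\mathcal{M}_1$ to $\mathcal{M}_2$ and from $\mathcal{M}_2$ to $\mathcal{M}_1$.

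    These are the steps that the algorithm takes, because each has only one solution. Indeed, the spatial median is unique when the distribution is not concentrated on a line \citep{milasevic1987}. Tyler's equation has a unique solution up to scale when $\mu$ is not an atom and every affine subspace through $\mu$ of dimension $j \in \{1, \ldots, p - 1\}$ has mass less than $j/p$ \citep{dumbgen2005, dumbgen2015}. Both conditions hold for absolutely continuous distributions, and for samples in general position of size $n > 2p$ that avoid $\mathcal{B}$.

    \textit{Part (3).} Let $k = 2$, $\nu = 0$, $v = 16/3$ and $\lambda = 3/4$. Write $\zeta_l := 1 + \alpha_l t_l/t_{\bar{l}}$. By \eqref{eq:S}, as $R \to \infty$ the function $S^*$ converges locally uniformly to $S^\infty$, where
    \begin{align*}
        S_l^\infty(s) = \kappa_l + \frac{16}{3} \left( \frac{3}{4} t_l - \zeta_l \right)^2 + \zeta_l^2 - \frac{\chi_l}{t_l^2} + q \left( \frac{\alpha_l^2 t_l^2}{t_{\bar{l}}^2} - \frac{\alpha_{\bar{l}}^2 t_{\bar{l}}^2}{t_l^2} \right).
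    \end{align*}
    When $(\kappa_l, \chi_l, \alpha_l) = (-1/3, 1, 0)$ for both values of $l$, this equals
    \begin{align*}
        3 t_l^2 - 8 t_l + 6 - t_l^{-2} = (t_l - 1)^3 (3 t_l + 1)/t_l^2 = 4 s_l^3 + O(s_l^4).
    \end{align*}
    At these parameter values, the derivatives of $S_l^\infty$ with respect to $\kappa_l$, $\chi_l$ and $\alpha_l$ are
    \begin{align*}
        1, \qquad -t_l^{-2}, \qquad (38/3 - 8 t_l) \, t_l/t_{\bar{l}},
    \end{align*}
    and the derivatives with respect to the other three parameters vanish. The first-order Taylor polynomials of the displayed functions at $s = 0$ are linearly independent: the second has the term $2 s_l$, and only the third depends on $s_{\bar{l}}$, with coefficient $-14/3$. They therefore span the affine functions of $s$. Hence we can perturb the six parameters by fixed multiples of $\theta^2$ so that, locally uniformly in $y \in \R^2$ as $\theta \downarrow 0$,
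    \begin{align*}
        S^\infty(\theta y) = 4 \theta^3 F(y) + O(\theta^4), \qquad F(y) := \begin{pmatrix} y_1^3 - y_1 + y_2 \\ y_2^3 - y_2 - y_1 \end{pmatrix}.
    \end{align*}

    The quantity $y'F(y) = y_1^4 + y_2^4 - \| y \|^2$ is negative for $0 < \| y \| < 1$ and positive for $\| y \|^2 > 2$. For $0 < \| y \|^2 \leq 2$, we have
    \begin{align*}
        y_2 F_1(y) - y_1 F_2(y) = \| y \|^2 + y_1 y_2 (y_1^2 - y_2^2) \geq \| y \|^2 - \| y \|^4/4 > 0.
    \end{align*}
    Thus $F$ vanishes only at the origin. Choose $0 < c_1 < c_2$ such that the ellipse $y' \Gamma^{-1} y = c_1$ lies in $\{ \| y \| < 1 \}$ and the ellipse $y' \Gamma^{-1} y = c_2$ lies in $\{ \| y \|^2 > 2 \}$. Let
    \begin{align*}
        \phi(s) := (s' \Gamma^{-1} s - c_1 \theta^2)(s' \Gamma^{-1} s - c_2 \theta^2).
    \end{align*}
    Take first $\theta$ small and then $R$ large. Then $S^*$ has no zeros in the annulus $\mathcal{A} = \{ \phi \leq 0 \}$, and $s' S^*(s)$ is negative on its inner boundary and positive on its outer boundary. This means that $\nabla \phi' \Gamma S^* > 0$ on $\{ \phi = 0 \}$.

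    By Lemma \ref{lem:trap}, the iteration maps a compact set $\mathcal{K}$ with non-empty interior into its interior and has no fixed point there. Since the map is continuous on $\mathcal{K}$, no orbit that starts in $\mathcal{K}$ converges.
\end{proof}

\section{Second-order expansion of the iteration}\label{sec:expansion}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
    Let $Y := D(X - \mu)$, so that $r^2 = Y' (I_p + \eps B)^{-1} Y$. The iteration \eqref{eq:iteration} reads
    \begin{align}\label{eq:scaled}
        \eps D (m^+ - m) = \frac{p \E (Y/r)}{p \E (1/r)}, \qquad D V^+ D = p \E (Y Y'/r^2) =: M.
    \end{align}
    The variables $U$ and $W$ have compact ranges, and $Y$ stays away from zero. All three expectations are therefore smooth functions of $(\eps, s, m, B)$ near $\eps = 0$, and the Taylor remainders below are locally uniform.

    In components (a) and (c) of $P_\eps$, the vector $Y$ is a positive multiple of $u + \eps h$, where $u$ is a unit vector. In (a), the multiplier is $R t_l$, and $u = \pm e_l$, $h = h_l$. In (c), the multiplier is $1/W$, and $u = U$. There the $l$th coordinate of $h$ is $t_l \{ (\lambda - m_l)(W - 1) - m_l \}$ for $l \leq k$, and its last $q$ coordinates are $-W \tilde{m}$. In both cases,
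    \begin{align}\label{eq:sign}
        \frac{Y}{r} = u + \eps \left\{ (I_p - u u') h + \frac{1}{2} (u'Bu) u \right\} + O(\eps^2).
    \end{align}
    Within each component, $h$ is independent of $u$, and $u$ is symmetric apart from the imbalance $\pm q \eps/2$ of the masses in (a). Component (b) has mass $O(\eps^2)$.

    \textit{Location.} We have $p \E (1/r) = \Omega + O(\eps)$, where $\Omega := q + \sum_{l \leq k} 1/(R t_l)$. By \eqref{eq:sign}, $p \E (Y/r) = \eps \ell + O(\eps^2)$, where
    \begin{align*}
        \ell_l = q - q t_l m_l + \frac{t_l}{t_{\bar{l}}} \left( q \alpha_l - \frac{m_l}{R} \right) \quad (l \leq k), \qquad \tilde{\ell} = -(\Omega - 1) \tilde{m}.
    \end{align*}
    The three terms of $\ell_l$ come from the imbalance, from component (c) and from the points near the axis $\bar{l}$, respectively. The vector $\ell$ is affine in $m$ and vanishes at $m^*(s)$. Substituting into \eqref{eq:scaled} gives the expansion of $m^+$, where the diagonal elements of $\Theta(s)$ are $1/(R t_l \Omega)$ for $l \leq k$ and $1/\Omega$ otherwise. All of them lie in $(0, 1)$.

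    \textit{Scatter, first order.} In the outer product of \eqref{eq:sign} with itself, the first-order terms that contain $h$ are odd in $u$, so they contribute $O(\eps^2)$. In (a), we have $u'Bu = B_{ll} = 0$. Let $B_0$ be the matrix that agrees with $B$ in the lower right $q \times q$ block and is zero elsewhere. As $\tr(B_0) = 0$, the fourth moments of the uniform distribution give $q \E \{ (U'BU) U U' \} = 2 B_0/(q + 2) =: \mathcal{L}(B)$. Hence
    \begin{align*}
        M = I_p + \eps \mathcal{L}(B) + O(\eps^2).
    \end{align*}
    In particular, $M_{11}, \ldots, M_{kk}$ and $M_0 := q^{-1} \sum_{i > k} M_{ii}$ are all $1 + O(\eps^2)$. By the definition of the coordinates,
    \begin{align}\label{eq:update}
        s_l^+ = s_l - \frac{1}{2} \log \frac{M_{ll}}{M_0}, \qquad I_p + \eps B^+ = \Delta^{-1/2} M \Delta^{-1/2},
    \end{align}
    where $\Delta := \diag(M_{11}, \ldots, M_{kk}, M_0, \ldots, M_0)$. This gives the expansion of $B^+$. It also shows that $s^+ - s = O(\eps^2)$, and we define $S$ by requiring the coefficient of $\eps^2$ to be $-\Gamma S$.

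    \textit{Scatter, second order.} Let $B = 0$. Up to $O(\eps^3)$, the ratio $Y_l^2/r^2$ equals $1 - \eps^2 \| (I_p - e_l e_l') h \|^2$ when $u = \pm e_l$, and it equals $\eps^2 (e_l'h)^2$ when $u \perp e_l$. In (c), $\E \{ (e_l'h)^2 \} = t_l^2 \{ v (\lambda - m_l)^2 + m_l^2 \}$. Summing over the components, we get $M_{ll} = 1 + q \eps^2 \sigma_l + O(\eps^3)$, where $\sigma_l$ is the right-hand side of \eqref{eq:S}. Since $\tr(M) = p$ when $B = 0$, we also have $M_0 = 1 - \eps^2 \sum_{l \leq k} \sigma_l + O(\eps^3)$. Now \eqref{eq:update} gives $s^+ = s - \eps^2 \Gamma \sigma + O(\eps^3)$, so that $S(s, m, 0) = \sigma$.
\end{proof}

\end{document}
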